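\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bool}{\mathbf{bool}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\letin}[2]{\kw{let}\ #1\ \kw{in}\ #2}
\newcommand{\return}{\kw{return}\ }
\newcommand{\cmd}[2]{\langle #1 \mid #2\rangle}
\newcommand{\jump}{\mathbin{\bullet}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\md}[1]{\mathsf{#1}}

\title{Deciding contextual equivalence for probabilistic programs with hidden memory}
\author{Claude}{}{}{}{}
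\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Security proofs compare programs against adversaries that cannot access part of the memory. We study this equivalence for simply typed, recursion-free programs with coin flips and finitely many Boolean locations.

We prove that it is decidable at all types when the adversary is otherwise unrestricted, with general references and control operators. Moreover, every valid equivalence has a finite coinductive proof: a bisimulation up to linear combination and aliasing of closures. Finiteness comes from a Noetherian property of representations of the category of finite sets. For adversaries with only ground memory, such as the region-restricted contexts of Dal Lago and Galal, we find the exact threshold: equivalence is decidable at order one, and it is not recursively enumerable at order two.
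\end{abstract}

\paragraph*{Introduction}

A cryptographic game is a probabilistic program that keeps some memory to itself and offers functions to an adversary. Two games are perfectly indistinguishable when they are equivalent in every context that stays out of this memory. Games are naturally higher-order. A key generator returns an oracle that closes over a random key, and a protocol calls back into adversarial code~\cite{ABGGKS21}.

Dal Lago and Galal~\cite{DG26} recently developed lax extensions of parametrized monads~\cite{Atkey09} in order to reason coinductively about contexts confined to a memory region. They describe the resulting equivalence as the largest adequate relation that is compatible with the permitted constructors. Since compatibility quantifies over contexts, this leaves a basic question open. Is there a complete proof principle whose proofs are finite and can be checked mechanically?

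Finite data does not settle the matter, as the undecidability of finitary PCF shows~\cite{Loader01}. With probabilities there is a specific obstacle. An adversary can collect any number of closures, each holding secret random data that is correlated with the memory and with the other closures. The joint distribution of these secrets lives in a space whose dimension grows exponentially with the number of closures. Hence the dimension argument that decides equivalence of probabilistic automata~\cite{Schutzenberger61,Tzeng92} does not apply.

In this paper, we answer the question for simply typed, recursion-free programs with coins and a finite store. The answer depends on the private resources of the adversary.
\begin{itemize}
\item If the adversary may use general references and control operators, equivalence is \emph{decidable at all types}, and it holds exactly when a \emph{finite} bisimulation witnesses it (Theorem~\ref{th:main}). Such a bisimulation is also a sound proof against every weaker adversary.
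\item If the adversary has only ground memory, as in~\cite{DG26}, the same procedure is complete at order one (Theorem~\ref{th:first}). At one fixed interface of order two, equivalence is not recursively enumerable, so no sound and complete effective proof system exists (Theorem~\ref{th:second}).
\end{itemize}

The positive result rests on the fact that closures are immutable. An adversary therefore learns nothing from receiving the same closure twice, and a proof may close its hypotheses under duplication of closures as well as under linear combinations. With this up-to technique every exploration terminates. The reason is the Noetherianity theorem of Sam and Snowden for finite sets and surjections~\cite[Section 8]{SS17}. A closely related argument bounds the number of clones with an edge term~\cite{AMM14}. We claim no novelty for this algebraic fact, and we include a short proof of the case that we need.

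The closest decidability results are those of Murawski and Ouaknine for second-order probabilistic Idealized Algol~\cite{MO05}, and of Kiefer et al.\ for probabilistic programs with procedures~\cite{KMOWW13}. Both translate programs into finite probabilistic automata. They allow loops, which we do not, but they do not cover closures returned to the context. For deterministic languages, decidable fragments have been obtained by restricting types~\cite{BM24} or by bounding configurations~\cite{KLT23}. Complete reasoning principles for probabilistic higher-order state exist~\cite{BB15,SV16}, but they do not give decision procedures. To our knowledge, Theorem~\ref{th:main} is the first decidability result for probabilistic stateful programs that places no restriction on simple types.

Our algorithm follows the pattern of bisimulation up to congruence~\cite{BP13}. Chain conditions have been used in a similar way for polynomial automata~\cite{BDSW17} and for weighted register automata~\cite{BKM21}, in both cases with a fixed number of registers. The trace semantics adapts operational game semantics~\cite{Laird07,LL07,JM21} to probabilities, in the spirit of~\cite{DH02}. The classification of contexts by store and control is that of~\cite{DNB12,JM21}.

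\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:background} fixes the calculus and the classes of adversaries.
\item Section~\ref{sec:automata} introduces handle automata and bisimulations up to aliasing, and proves that finite bisimulations are complete.
\item Section~\ref{sec:decide} translates programs of any type into handle automata and derives the main theorem.
\item Section~\ref{sec:ground} treats adversaries with ground memory.
\item Section~\ref{sec:case} works out an example. All proofs are in the appendices.
\end{itemize}

\section{Background on programs with a hidden region}\label{sec:background}

\subsection{The calculus}
We use a fine-grain call-by-value calculus like that of~\cite[Section 5.2]{DG26}, with all locations allocated in advance and with pairs, conditionals, coins and divergence. The Boolean locations $\ell$ are split into a finite \emph{public} region $L_1$ and a finite \emph{hidden} region $L_2$. We write $s$ for public stores and $h$ for hidden stores.
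\begin{align*}
A,B &::= \unit \mid \bool \mid A\times B \mid A\to B \mid \neg A \mid \kw{ref}\,A\\
V,W &::= x \mid \star \mid \true \mid \false \mid (V,W) \mid \lambda x.M\\
M &::= \return V \mid \letin{x=M}{M'} \mid V\,W \mid \letin{(x,y)=V}{M} \mid \kw{if}\ V\ \kw{then}\ M\ \kw{else}\ M'\\
&\quad\ \mid \kw{get}_\ell \mid \kw{set}_\ell\,V \mid \kw{flip}_r \mid \Omega\\
&\quad\ \mid \kw{ref}\,V \mid {!V} \mid V:=W \mid \kw{callcc}\ x.M \mid \kw{throw}\ V\ W
\end{align*}
The last line contains the \emph{references} and the \emph{control operators}. Typing is standard: $\neg A$ is the type of continuations expecting an $A$, the divergent term $\Omega$ has every type, and $\kw{flip}_r:\bool$ has a rational bias $r\in[0,1]$. A type is \emph{simple} if it contains neither $\neg$ nor $\kw{ref}$.

At run time, values also include heap addresses, the continuation $\kw{halt}:\neg\bool$, and \emph{frames} $[x.M\mid k]:\neg A$, where $x:A\vdash M:B$ and $k:\neg B$. A \emph{command} is either a term with a continuation, $\cmd{M}{k}$, or a \emph{jump} $V\jump W$. The main transitions are:
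\begin{align*}
\cmd{\return V}{k}&\to k\jump V & \cmd{\letin{x=M}{M'}}{k}&\to\cmd{M}{[x.M'\mid k]}\\
\cmd{V\,W}{k}&\to V\jump (W,k) & (\lambda x.M)\jump(W,k)&\to\cmd{M[W/x]}{k}\\
\cmd{\kw{throw}\ V\ W}{k}&\to V\jump W & [x.M\mid k]\jump W&\to\cmd{M[W/x]}{k}\\
\cmd{\kw{callcc}\ x.M}{k}&\to\cmd{M[k/x]}{k}
\end{align*}
The command $\cmd{\kw{flip}_r}{k}$ steps to $k\jump\true$ with probability $r$ and to $k\jump\false$ otherwise. Memory operations act on the store or the heap and then jump to $k$ with their result. Fresh addresses are chosen deterministically. Conditionals and pair eliminations reduce as usual. The commands $\cmd{\Omega}{k}$ and $\kw{halt}\jump V$ have no transition.

\subsection{Modules and adversaries}

\begin{definition}
An \emph{interface} is a list $(P_1,\dots,P_n)$ of simple function types. A \emph{module} for it is a tuple $\vec V$ of closed values $V_i:P_i$, written with simple types only and without references or control operators. An \emph{adversary} is a term $x_1:P_1,\dots,x_n:P_n\vdash K:\bool$ that mentions no location of $L_2$.

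We write $\Pr[K,\vec V]$ for the probability that $\cmd{K[\vec V/\vec x]}{\kw{halt}}$ reaches $\kw{halt}\jump\true$, starting with an empty heap and all locations false. For a class $\mathcal K$ of adversaries, $\vec V\approx_{\mathcal K}\vec V'$ means that $\Pr[K,\vec V]=\Pr[K,\vec V']$ for all $K\in\mathcal K$.
\end{definition}

A closed computation $M$ is treated as the module $\lambda\_.M$, and a context $C[\cdot]$ as the adversary $C[x\,\star]$. We consider three classes $\Reg\subseteq\Gr\subseteq\All$:
\begin{itemize}
\item $\Reg$ consists of the adversaries without references or control operators. These are the $L_1$-restricted contexts of~\cite{DG26}, transposed to our calculus.
\item $\Gr$ allows control operators and any number of private references of type $\kw{ref}\,\bool$.
\item $\All$ consists of all adversaries. They can store functions and continuations, and hence define recursive functions.
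\end{itemize}
The \emph{order} of a simple type is given by $\ord(\unit)=\ord(\bool)=0$, $\ord(A\times B)=\max(\ord A,\ord B)$ and $\ord(A\to B)=\max(\ord A+1,\ord B)$. The order of an interface is the largest order of its components.

\section{Handle automata}\label{sec:automata}

\subsection{Worlds and moves}
We first isolate the combinatorial problem. A system has a finite hidden state and gives out \emph{handles}. Each handle has a public sort and a hidden label that never changes. We write $\QQ[X]$ for the vector space with basis $X$, and $[n]$ for $\{1,\dots,n\}$.

\begin{definition}
A \emph{handle automaton} consists of:
\begin{itemize}
\item a finite set $Q$ of \emph{states} and a finite set $\Sigma$ of \emph{sorts};
\item pairwise disjoint finite sets $C_\sigma$ of \emph{labels}, for $\sigma\in\Sigma$, where we put $C_w=C_{w_1}\times\dots\times C_{w_n}$ for a word $w=w_1\cdots w_n\in\Sigma^*$;
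\item a finite set of \emph{actions} $a$, each with a source $\sigma_a\in\Sigma$, a target $w_a\in\Sigma^*$, and a weight function $\delta_a:Q\times C_{\sigma_a}\to\QQ[Q\times C_{w_a}]$.
\end{itemize}
\end{definition}

A \emph{world} is a word $w\in\Sigma^*$, listing the sorts of the handles given out so far. Its space of vectors is $H_w=\QQ[Q\times C_w]$, and $\mass(v)$ is the sum of the coefficients of $v\in H_w$. A \emph{move} at $w$ is a pair $(i,a)$ with $w_i=\sigma_a$. It acts as the linear map $H_w\to H_{ww_a}$ given by
\[
(q,c)\cdot(i,a)=\sum_{q',d}\delta_a(q,c_i)(q',d)\;(q',cd).
\]
A \emph{trace} from $w$ is a finite sequence of moves, each at the world reached by the previous ones. A vector $v\in H_w$ is \emph{null} if $\mass(v\cdot t)=0$ for every trace $t$ from $w$. Two distributions are thus indistinguishable when their difference is null.

Moves are computations of the parametrized monad $T(w,w',X)=\QQ[Q\times C_{w'}\times X]^{Q\times C_w}$, a weighted form of the parametrized state monad. Where~\cite{DG26} relates two stores, we relate two distributions by asking that their difference lie in a given subspace of $H_w$.

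\subsection{Bisimulations up to aliasing}
Let $w$ and $w'$ be worlds of lengths $n$ and $n'$. An \emph{aliasing} from $w$ to $w'$ is a function $f:[n']\to[n]$ such that $w'_j=w_{f(j)}$ for all $j$. It induces the linear map
\[
f^*:H_w\to H_{w'},\qquad f^*(q,c_1\cdots c_n)=(q,c_{f(1)}\cdots c_{f(n')}),
\]
which permutes, forgets and duplicates handles.

\begin{lemma}\label{lem:alias}
For an aliasing $f$ from $w$ to $w'$, a vector $v\in H_w$ and a move $(j,a)$ at $w'$,
\[
\mass(f^*v)=\mass(v)\qquad\text{and}\qquad (f^*v)\cdot(j,a)=(f+\id)^*\big(v\cdot(f(j),a)\big),
\]
where $f+\id$ extends $f$ by $n'+l\mapsto n+l$ on the newly created handles.
\end{lemma}

For a set $B$ of vectors, possibly in different worlds, let $\Span{B}$ consist of the linear combinations, within each world, of the vectors $f^*b$ with $b\in B$. Aliasings compose, so $\Span{B}$ is closed under all maps $f^*$. When $B$ is finite, membership in $\Span{B}$ is decidable by linear algebra, because there are finitely many aliasings between two given worlds.

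\begin{definition}
A set $B$ of vectors is a \emph{bisimulation up to aliasing} if $\mass(b)=0$ and $b\cdot m\in\Span{B}$ for every $b\in B$ and every move $m$ at the world of $b$.
\end{definition}

One can therefore check whether a finite set is a bisimulation up to aliasing.

\begin{lemma}\label{lem:sound}
If $B$ is a bisimulation up to aliasing, then every vector of $\Span{B}$ is null.
\end{lemma}

\subsection{Finite bisimulations are complete}
The spaces $H_w$ have unbounded dimension, but together they satisfy a chain condition. The following is an instance of the theorem of Sam and Snowden~\cite{SS17}.

\begin{proposition}\label{prop:noether}
There is no infinite sequence of vectors $v_1,v_2,\dots$ with $v_k\notin\Span{v_1,\dots,v_{k-1}}$ for all $k$.
\end{proposition}

\begin{theorem}\label{th:automata}
A vector $v$ of a handle automaton is null if and only if $v\in\Span{B}$ for some finite bisimulation up to aliasing $B$. There is an algorithm that, given the automaton and $v$, returns either such a set $B$ or a trace $t$ with $\mass(v\cdot t)\neq0$.
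\end{theorem}

The proof is unchanged if weights lie in any computable field, or if an action reads a tuple of handles instead of a single one. The latter variant describes probabilistic finite data types whose elements are accessed through opaque handles.

The problem is much harder than for finite weighted automata, where it takes polynomial time.

\begin{proposition}\label{prop:hard}
Deciding whether a vector of a handle automaton is null is EXPSPACE-hard.
\end{proposition}

\section{Deciding contextual equivalence}\label{sec:decide}

\subsection{From modules to handle automata}
Functions and continuations cross the boundary between a module and its adversary, and we treat them uniformly. A \emph{port type} is a type $A\to B$ or $\neg B$ with $A,B$ simple. Put
\[
\arg(A\to B)=A\times\neg B\qquad\text{and}\qquad\arg(\neg B)=B,
\]
so that a jump to a value of port type $P$ carries a value of type $\arg P$.

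A \emph{pattern} for $P$ is a value of type $\arg P$ built from $\star$, $\true$, $\false$, pairs, and distinct variables of port types. Up to renaming, $P$ has finitely many patterns. From now on, all free variables of run-time values and commands have port types. Every value of type $\arg P$ can then be written uniquely as $p[W_1,\dots,W_k]$, for a pattern $p$ and values $W_l$ of port types.

The module sees the adversary's functions and continuations as variables, which we call \emph{names}. We define an automaton, at first infinite, as follows.
\begin{itemize}
\item The states are the hidden stores.
\item A sort is a pair $(\Gamma,P)$, where $\Gamma$ is a list of names, identified by their positions, and $P$ is a port type. Its labels are the values $\Gamma\vdash V:P$ in the syntax of modules extended with frames. Labels are tagged with their sort.
\item An action with source $(\Gamma,P)$ is a tuple $a=(s,p;s',y,p')$. The \emph{call} $(s,p)$ consists of a public store and a pattern for $P$, whose variables $\Delta$ are fresh for $\Gamma$. The \emph{response} $(s',y,p')$ consists of a public store, a name $y\in\Gamma\Delta$, and a pattern for the type of $y$. If the variables of $p'$ have types $P'_1,\dots,P'_k$, the target of $a$ is $(\Gamma\Delta,P'_1)\cdots(\Gamma\Delta,P'_k)$.
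\item $\delta_a(h,V)(h',W_1\cdots W_k)$ is the probability that $V\jump p$, run from the store $(s,h)$, reaches $y\jump p'[W_1,\dots,W_k]$ with the store $(s',h')$.
\end{itemize}
An interface determines the world $(\emptyset,P_1)\cdots(\emptyset,P_n)$. A module determines the basis vector $(h_0,\vec V)$ in this world, where $h_0$ is the initial hidden store. The \emph{weight} of a trace is
\[
\wt_{\vec V}(t)=\mass\big((h_0,\vec V)\cdot t\big).
\]

The labels \emph{reachable} from $\vec V$ form the least set that contains each $V_i$, and that contains $W_1,\dots,W_k$ whenever it contains $V$ and some $\delta_a(h,V)(h',W_1\cdots W_k)$ is nonzero.

\begin{lemma}\label{lem:finite}
A module has finitely many reachable labels, and finitely many actions are nonzero on them. These labels, actions and weights can be computed from the module.
\end{lemma}

For two modules with the same interface, we restrict to the labels reachable from either of them and to the actions that are nonzero on one of these labels. This gives a handle automaton $\mathcal A(\vec V,\vec V')$. A trace that uses any other action has weight zero for both modules.

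\subsection{Full abstraction and decidability}
An adversary can be run on its own, with variables $x_1,x_2,\dots$ standing for handles. Besides its command, its heap and the public store, we record for each handle $x_i$ of sort $(\Gamma_i,P_i)$ a substitution $\rho_i$. It maps the names in $\Gamma_i$ to adversary values over $x_1,\dots,x_{i-1}$. The run starts from $\cmd{K}{\kw{halt}}$, with empty substitutions.

Suppose that there are $n$ handles and that the adversary reaches $x_i\jump p[\vec U]$ with public store $s$. We say that it makes the call $(s,p)$ on handle $i$. Let $\rho$ extend $\rho_i$ by mapping the variables of $p$ to $\vec U$. Given a response $(s',y,p')$, the adversary resumes with public store $s'$ and command
\[
\rho(y)\jump p'[x_{n+1},\dots,x_{n+k}],\qquad\text{where }\rho_{n+1}=\dots=\rho_{n+k}=\rho.
\]
Let $K(t)$ be the probability that, when given the responses of $t$, the adversary makes exactly the calls of $t$ and then reaches $\kw{halt}\jump\true$.

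\begin{lemma}\label{lem:decomp}
For every adversary $K$ and module $\vec V$, we have $\Pr[K,\vec V]=\sum_t K(t)\,\wt_{\vec V}(t)$.
\end{lemma}

\begin{lemma}\label{lem:define}
For every trace $t$ from the world of an interface, one can construct a coin-free adversary $K_t\in\All$ with $K_t(t)=1$ and $K_t(t')=0$ for all $t'\neq t$.
\end{lemma}

\begin{theorem}\label{th:main}
Let $\vec V$ and $\vec V'$ be modules for the same interface, of any order. The following are equivalent:
\begin{enumerate}
\item $\vec V\approx_{\All}\vec V'$;
\item $\wt_{\vec V}(t)=\wt_{\vec V'}(t)$ for every trace $t$;
\item $(h_0,\vec V)-(h_0,\vec V')\in\Span{B}$ for some finite bisimulation up to aliasing $B$ of $\mathcal A(\vec V,\vec V')$.
\end{enumerate}
These conditions are decidable, uniformly in the interface and the regions. The algorithm returns either such a set $B$ or an adversary that distinguishes the two modules.
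\end{theorem}

Changing the initial hidden store only changes the initial vector. We can therefore also decide the variant, considered in~\cite{DG26}, in which the two sides start from arbitrary stores that agree on $L_1$.

\section{Adversaries with ground memory}\label{sec:ground}

\subsection{First-order interfaces}
At order one, a module can return any number of closures but never receives one. References and control then give the adversary no additional power.

\begin{theorem}\label{th:first}
At interfaces of order one, $\approx_{\Reg}$, $\approx_{\Gr}$ and $\approx_{\All}$ coincide. They are therefore decidable and characterized by finite bisimulations up to aliasing.
\end{theorem}

\subsection{Second-order interfaces}
An adversary in $\Gr$ cannot store handles, so it can only use those that are in scope. This is the visibility condition of game semantics (see~\cite{JM21}). Consider a trace whose $l$-th move is made on handle $i_l$ and has a response addressed to the name $y_l$. Its \emph{scopes} are defined as follows: $S_1$ is the set of initial handles, and
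\[
S_{l+1}=S_{l'}\cup\{\text{handles created by move }l\},
\]
where $l'\le l$ is the move whose call introduced $y_l$. The trace is \emph{visible} if $i_l\in S_l$ for all $l$.

\begin{lemma}\label{lem:visible}
If $K\in\Gr$ and $K(t)>0$, then $t$ is visible.
\end{lemma}

Aliasing does not respect scopes, and in fact no effective method can replace it. Let $F=\unit\to\unit$, and consider the interface of order two
\[
I=\big(\,\unit\to F,\ \ (\unit\to F)\to(\unit\to F),\ \ \unit\to\bool\,\big).
\]

\begin{theorem}\label{th:second}
From a two-counter machine one can compute a hidden region and modules $\vec V_0,\vec V_1$ for $I$, which use no public location, such that:
\begin{enumerate}
\item if the machine does not halt, then $\vec V_0\approx_{\Gr}\vec V_1$;
\item if the machine halts, then an adversary in $\Reg$ that uses no location distinguishes $\vec V_0$ from $\vec V_1$.
\end{enumerate}
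Hence, for every public region and every class $\mathcal K$ with $\Reg\subseteq\mathcal K\subseteq\Gr$, the relation $\approx_{\mathcal K}$ at $I$ is not recursively enumerable.
\end{theorem}

The reduction represents each unit of a counter by a closure. Random marks make the two modules agree unless every such closure is called at least once. Scopes confine each closure to one step of the machine, and they also bound the number of steps. A counting argument then shows that each closure is called exactly once, which makes zero tests reliable.

\section{Case study: unboundedly many keys}\label{sec:case}
Take no public location and one hidden location $u$. Let $\kw{check}$ diverge if $u$ is true and return $\star$ otherwise. The following modules of type $\unit\to(\bool\to\bool)$ generate any number of oracles and allow one encryption in total:
\begin{align*}
\kw{real}&=\lambda\_.\ \kw{check};\ \letin{k=\kw{flip}_{1/2}}{\return e_k}, & e_k&=\lambda m.\ \kw{check};\ \kw{set}_u\true;\ (k\ \kw{xor}\ m),\\
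\kw{ideal}&=\lambda\_.\ \kw{check};\ \return e, & e&=\lambda m.\ \kw{check};\ \kw{set}_u\true;\ \kw{flip}_{1/2}.
\end{align*}
After $n$ key generations, the difference of the two distributions is
\[
v_n=2^{-n}\sum_{k_1,\dots,k_n}(h_0,\kw{real}\ e_{k_1}\cdots e_{k_n})\;-\;(h_0,\kw{ideal}\ e\cdots e).
\]
These vectors lie in different worlds, so an exploration up to linear combinations alone never stops. However, any three bits satisfy
\[
1=[k_1=k_2]+[k_1=k_3]+[k_2=k_3]-2\,[k_1=k_2=k_3],
\]
where $[\cdot]$ denotes the truth value. Let $f_1,f_2,f_3$ be the aliasings that identify two of the three oracles, and let $f_0$ identify all three. The identity gives
\[
v_3=\tfrac12\,(f_1^*v_2+f_2^*v_2+f_3^*v_2)-\tfrac12\,f_0^*v_1.
\]
An encryption move sends $v_1$ or $v_2$ to a vector of mass $\frac12-\frac12=0$. In that vector $u$ is true, so every further move sends it to $0$. Therefore $v_0,v_1,v_2$, together with their successors under encryption moves, form a finite bisimulation up to aliasing, and $\kw{real}\approx_{\All}\kw{ideal}$. Note the negative coefficient: the proof uses signed combinations of experiments, and not only mixtures.

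\paragraph*{Conclusion and future work}
For recursion-free probabilistic programs with a finite hidden region, equivalence against the strongest adversaries has finite coinductive proofs and is decidable at all types. Against adversaries with ground memory, this remains true at order one and fails at order two.

Three questions remain open. We do not know whether equivalence is decidable for adversaries with general references but without control, the remaining class of~\cite{DNB12}. Our termination argument gives no complexity bound to match Proposition~\ref{prop:hard}. Finally, modules with loops can receive unboundedly many names in a single activation, so Lemma~\ref{lem:finite} does not extend to them.

\begin{thebibliography}{99}
\bibitem{ABGGKS21} A.~Aguirre, G.~Barthe, M.~Gaboardi, D.~Garg, S.~Katsumata and T.~Sato. Higher-order probabilistic adversarial computations: categorical semantics and program logics. \emph{Proc. ACM Program. Lang.} 5(ICFP), 2021.
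\bibitem{AMM14} E.~Aichinger, P.~Mayr and R.~McKenzie. On the number of finite algebraic structures. \emph{J. Eur. Math. Soc.} 16, 2014.
\bibitem{Atkey09} R.~Atkey. Parameterised notions of computation. \emph{J. Funct. Program.} 19, 2009.
\bibitem{BDSW17} M.~Benedikt, T.~Duff, A.~Sharad and J.~Worrell. Polynomial automata: zeroness and applications. In \emph{LICS}, 2017.
\bibitem{BB15} A.~Bizjak and L.~Birkedal. Step-indexed logical relations for probability. In \emph{FoSSaCS}, 2015.
\bibitem{BKM21} M.~Boja\'nczyk, B.~Klin and J.~Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. In \emph{LICS}, 2021.
\bibitem{BP13} F.~Bonchi and D.~Pous. Checking NFA equivalence with bisimulations up to congruence. In \emph{POPL}, 2013.
\bibitem{BM24} B.~Bunting and A.~S. Murawski. Contextual equivalence for state and control via nested data. In \emph{LICS}, 2024.
\bibitem{DG26} U.~Dal Lago and Z.~Galal. Coinductive reasoning for parametrized functors and monads. In \emph{CONCUR}, 2026. arXiv:2609.35691.
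\bibitem{DH02} V.~Danos and R.~Harmer. Probabilistic game semantics. \emph{ACM Trans. Comput. Log.} 3, 2002.
\bibitem{DNB12} D.~Dreyer, G.~Neis and L.~Birkedal. The impact of higher-order state and control effects on local relational reasoning. \emph{J. Funct. Program.} 22, 2012.
\bibitem{Higman52} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) 2, 1952.
\bibitem{JM21} G.~Jaber and A.~S. Murawski. Complete trace models of state and control. In \emph{ESOP}, 2021.
\bibitem{KMOWW13} S.~Kiefer, A.~S. Murawski, J.~Ouaknine, B.~Wachter and J.~Worrell. Algorithmic probabilistic game semantics: playing games with automata. \emph{Formal Methods Syst. Des.} 43, 2013.
\bibitem{KLT23} V.~Koutavas, Y.-Y. Lin and N.~Tzevelekos. Pushdown normal-form bisimulation: a nominal context-free approach to program equivalence. arXiv:2311.01325, 2023.
\bibitem{Laird07} J.~Laird. A fully abstract trace semantics for general references. In \emph{ICALP}, 2007.
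\bibitem{LL07} S.~B. Lassen and P.~B. Levy. Typed normal form bisimulation. In \emph{CSL}, 2007.
\bibitem{Lipton76} R.~J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.
\bibitem{Loader01} R.~Loader. Finitary PCF is not decidable. \emph{Theor. Comput. Sci.} 266, 2001.
\bibitem{Minsky67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{MO05} A.~S. Murawski and J.~Ouaknine. On probabilistic program equivalence and refinement. In \emph{CONCUR}, 2005.
\bibitem{SS17} S.~V Sam and A.~Snowden. Gr\"obner methods for representations of combinatorial categories. \emph{J. Amer. Math. Soc.} 30, 2017. arXiv:1409.1670.
\bibitem{SV16} D.~Sangiorgi and V.~Vignudelli. Environmental bisimulations for probabilistic higher-order languages. In \emph{POPL}, 2016.
\bibitem{Schutzenberger61} M.-P. Sch\"utzenberger. On the definition of a family of automata. \emph{Information and Control} 4, 1961.
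\bibitem{Tzeng92} W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. \emph{SIAM J. Comput.} 21, 1992.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:automata}}

\begin{proof}[Proof of Lemma~\ref{lem:alias}]
The map $f^*$ sends basis vectors to basis vectors, so it preserves mass. On a basis vector $(q,c)$, both sides of the second identity equal
\[
\sum_{q',d}\delta_a(q,c_{f(j)})(q',d)\;(q',c_{f(1)}\cdots c_{f(n')}\,d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $b\in B$. By Lemma~\ref{lem:alias}, $f^*b$ has mass zero, and $(f^*b)\cdot(j,a)$ is the image of $b\cdot(f(j),a)\in\Span{B}$ under an aliasing. By linearity, $\Span{B}$ is closed under moves and all its vectors have mass zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noether}]
We follow the Gr\"obner argument of~\cite{SS17}. Fix total orders on $Q$ and on the set $C$ of all labels. Order the basis of each $H_w$ lexicographically, comparing the state first. For $v\neq0$, let $\lead(v)$ be the largest basis vector with a nonzero coefficient in $v$.

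Call an aliasing $f:[n']\to[n]$ \emph{ordered} if it is surjective and $e(i)=\min f^{-1}(i)$ is increasing in $i$. In that case $j<e(i)$ implies $f(j)<i$. So if two words first differ at position $i$, their images first differ at position $e(i)$, with the same two letters. Hence $f^*$ is strictly increasing on basis vectors, and
\begin{equation}\label{eq:lead}
\lead(f^*v)=f^*\lead(v).
\end{equation}

We claim that every infinite sequence of basis vectors contains $(q,c)$ and, later, $(q,c')$ such that $(q,c')=f^*(q,c)$ for an ordered $f$. Pass to a subsequence in which the state and the set of labels that occur are constant. In each word, underline the first occurrence of each label. Higman's lemma~\cite{Higman52} says that in any infinite sequence of words over a finite alphabet, some word is a subsequence of a later one. It gives words $c$ and $c'$, in this order, and an increasing map $e$ that embeds $c$ in $c'$ and preserves letters and underlining. Both words have the same labels, so $e$ sends the first occurrence of each label in $c$ to its first occurrence in $c'$.

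Put $f(e(i))=i$. For $j$ outside the image of $e$, let $f(j)$ be the first position of $c'_j$ in $c$; then $e(f(j))<j$. We have $c'_j=c_{f(j)}$ for all $j$, and labels determine sorts, so $f$ is an aliasing. Moreover $\min f^{-1}(i)=e(i)$, so $f$ is ordered. This proves the claim.

Now suppose that $v_k\notin\Span{v_1,\dots,v_{k-1}}$ for all $k$. In the world of $v_k$, the coset $v_k+\Span{v_1,\dots,v_{k-1}}$ does not contain $0$. Choose $u_k$ in this coset with $\lead(u_k)$ as small as possible. By the claim and~\eqref{eq:lead}, there are $k<l$ and an ordered $f$ with $\lead(u_l)=\lead(f^*u_k)$. Since $f^*u_k\in\Span{v_1,\dots,v_{l-1}}$, subtracting a multiple of it from $u_l$ gives an element of the same coset with a smaller leading vector. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:automata}]
Start with $B=\emptyset$ and a queue containing $v$. While the queue is nonempty, remove a vector $u$ from it and proceed as follows.
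\begin{enumerate}
\item If $\mass(u)\neq0$, stop.
\item Otherwise, if $u\in\Span{B}$, discard $u$.
\item Otherwise, add $u$ to $B$, and enqueue $u\cdot m$ for each of the finitely many moves $m$ at the world of $u$.
\end{enumerate}
By Proposition~\ref{prop:noether}, case 3 occurs finitely often, so the loop terminates. Every queued vector has the form $v\cdot t$, and we store $t$ with it. If the loop stops in case 1, then $t$ shows that $v$ is not null. If the queue becomes empty, then every vector ever queued lies in $\Span{B}$. In that case $B$ is a finite bisimulation up to aliasing with $v\in\Span{B}$, and $v$ is null by Lemma~\ref{lem:sound}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Consider a finite automaton with counters in $\mathbb N$, in which each transition increments one counter, decrements one counter, or changes none. It is EXPSPACE-hard to decide whether a state $q_1$ is reachable from $q_0$ with all counters initially zero~\cite{Lipton76}.

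We build a handle automaton that reads runs backwards. Its states are the pairs $(q,\pm)$ and a sink. It has a control sort with one label $*$, and for each counter $j$ a sort with two labels $0_j,1_j$. A transition from $q$ to $q'$ gives actions that send $(q',\pm)$ to $(q,\pm)$ and vanish on all other states:
\begin{itemize}
\item A decrement of $j$ gives an action on the control handle that creates a handle with label $0_j$ and weight $1$, or with label $1_j$ and weight $-1$.
\item Every other transition gives an action on the control handle that creates nothing and has weight $1$.
\item An increment of $j$ also gives an action on handles of sort $j$, with weight $1$ on $0_j$ and weight $0$ on $1_j$.
\end{itemize}
A final action on the control handle sends $(q_0,+)$ to the sink and vanishes elsewhere. Let $v=((q_1,+),*)-((q_1,-),*)$.

A trace without the final action has mass zero by symmetry of the signs, and every action vanishes on the sink. So a trace of nonzero mass spells a path from $q_0$ to $q_1$ backwards and ends with the final action. The mass of such a trace is a product over the handles it creates. A handle that is used contributes $1$, and an unused handle contributes $1-1=0$. Thus $v$ is not null exactly when, on some path from $q_0$ to $q_1$, the decrements can be matched injectively with earlier increments of the same counter. This says that the counters stay nonnegative along the path. Since EXPSPACE is closed under complement, the claim follows.
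\end{proof}

\section{Proofs for Section~\ref{sec:decide}}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
For commands in the syntax of modules extended with frames, write $c\leadsto c'$ in two cases:
\begin{itemize}
\item $c$ can step to $c'$ for some store;
\item $c=y\jump p'[W_1,\dots,W_k]$ for a name $y$, and $c'=W_l\jump p$ for some $l$ and some pattern $p$ with fresh variables.
\end{itemize}
Up to the choice of fresh variables, $\leadsto$ is finitely branching and computable. Call $c$ \emph{terminating} if no infinite $\leadsto$-path starts from it. Every run that defines a weight on a reachable label lies on a path from one of the finitely many commands $V_i\jump p$. By K\"onig's lemma, it suffices to show that these commands are terminating, since we can then explore their trees exhaustively.

We use reducibility. Let $|\unit|=|\bool|=1$, $|A\times B|=|A|+|B|+1$, $|\neg A|=|A|+1$ and $|A\to B|=|A|+|B|+3$. Then $|\arg P|<|P|$, so we can define sets of values by induction on size:
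\begin{gather*}
\Red_\unit=\{\star\},\qquad\Red_\bool=\{\true,\false\},\qquad\Red_{A\times B}=\{(V,W)\mid V\in\Red_A,\ W\in\Red_B\},\\
\Red_P=\{V:P\mid V\jump W\text{ is terminating for all }W\in\Red_{\arg P}\}.
\end{gather*}

First, every name $y:P$ is in $\Red_P$, by induction on $|P|$. Let $p'[W_1,\dots,W_k]\in\Red_{\arg P}$. Each $W_l$ is in $\Red_{P_l}$ for a port type $P_l$ smaller than $P$. The variables of a pattern $p$ for $P_l$ have still smaller types, so $p\in\Red_{\arg P_l}$ by the induction hypothesis. Hence all successors $W_l\jump p$ of $y\jump p'[W_1,\dots,W_k]$ are terminating, as required. It follows that every pattern for $P$ is in $\Red_{\arg P}$.

Second, let $\gamma$ substitute reducible values for the free variables of a module value $V:A$ or a module term $M:A$. We show by induction on typing that $V\gamma\in\Red_A$, and that $\cmd{M\gamma}{k}$ is terminating for all $k\in\Red_{\neg A}$.
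\begin{itemize}
\item Variables, constants and pairs are immediate.
\item The only successor of $(\lambda x.M\gamma)\jump(W,k)$ is $\cmd{M\gamma[W/x]}{k}$, which is terminating by induction when $(W,k)$ is reducible.
\item For $\letin{x=M}{M'}$, the same argument shows that $[x.M'\gamma\mid k]$ is reducible. We then apply the induction hypothesis to $M$.
\item An application, $\kw{return}$, $\kw{get}$, $\kw{set}$ or $\kw{flip}$ steps only to jumps $V\jump W$ with $V$ and $W$ reducible.
\item A conditional or pair elimination steps to a subterm under a reducible substitution. The term $\Omega$ has no successor.
\end{itemize}
Thus $V_i\in\Red_{P_i}$, and each $V_i\jump p$ is terminating.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
We define a joint Markov chain. A state contains the stores $(s,h)$, the adversary's heap, the substitutions $\rho_1,\dots,\rho_n$, and labels $V_1,\dots,V_n$ for the current handles. It also contains either an adversary command $c$, or a module command $c$ together with a substitution $\rho$ for its names.

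An \emph{internal} transition is a machine step of $c$. There are also two kinds of \emph{switches}, each of probability one:
\begin{itemize}
\item The adversary command $x_i\jump p[\vec U]$ becomes the module command $V_i\jump p$, where $\rho$ extends $\rho_i$ by $\vec U$.
\item The module command $y\jump p'[W_1,\dots,W_k]$ becomes the adversary command $\rho(y)\jump p'[x_{n+1},\dots,x_{n+k}]$, with $V_{n+l}=W_l$ and $\rho_{n+l}=\rho$.
\end{itemize}

Define a closing substitution $\theta$ by $\theta(x_i)=V_i\rho_i\theta$. This is well founded because $\rho_i$ mentions only earlier handles. The \emph{realization} of a joint state is the machine configuration with the same stores, with $\theta$ applied to the heap, and with command $c\theta$ or $c\rho\theta$ respectively. The initial state realizes the initial configuration for $K[\vec V/\vec x]$.

Free variables have port types, so a command is blocked by a variable only when it is a jump to that variable, that is, at a switch. In every other state, the command and its realization either both have no transition, or have corresponding transitions with the same probabilities. A switch leaves the realization unchanged, by the definition of $\theta$.

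There is no infinite sequence of consecutive switches. Indeed, suppose that a switch at $x_i$ is immediately followed by two more, the second at $x_{i'}$. Then $V_i$ is a name $y\in\Gamma_i$ and $\rho_i(y)=x_{i'}$, so $i'<i$.

Finally, $\kw{halt}$ does not occur in module commands. It follows that the accepting runs of the machine correspond bijectively, with equal probabilities, to the runs of the joint chain that end in the adversary command $\kw{halt}\jump\true$.

The switches of such a run spell a trace $t$. The adversary's steps depend on the module only through the responses in $t$, and the module's steps depend on the adversary only through the calls in $t$. So the accepting runs with trace $t$ are exactly the pairs of an accepting adversary run along $t$ and a module run along $t$, and their probabilities multiply. The adversary runs have total probability $K(t)$. The module runs, summed over all intermediate hidden stores and labels, have total probability $\wt_{\vec V}(t)$.
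\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:define}]
We need two conversions. First, a value $x$ of port type $P$ gives a function of type $\arg P\to\unit$ that forwards its argument to $x$:
\[
\lambda u.\ \kw{throw}\ x\ u\quad\text{if }P=\neg B,\qquad\quad
\lambda(a,k).\ \letin{b=x\,a}{\kw{throw}\ k\ b}\quad\text{if }P=A\to B.
\]
Second, a term $u:\arg P\vdash M:\unit$ gives a value of type $P$ that runs $M$ when it is jumped to. For $P=A\to B$, take $\lambda a.\ \kw{callcc}\ k.\ (M[(a,k)/u];\Omega)$. For $P=\neg B$, take the value returned by
\[
\kw{callcc}\ c.\ \letin{u=(\kw{callcc}\ d.\ \kw{throw}\ c\ d)}{(M;\Omega)}.
\]

Let $t$ have moves $(i_l,(s_l,p_l;s'_l,y_l,p'_l))$ for $l=1,\dots,m$. Rename so that the variables $\Delta_l$ of the patterns $p_l$ are pairwise disjoint. The adversary $K_t$ first binds its top continuation to $e$ by $\kw{callcc}$. It allocates a counter ranging over $[m]$, coded by Boolean references. For each handle $i$ of the final world, it allocates a reference $r_i:\kw{ref}(\arg P_i\to\unit)$ initialized to $\lambda u.\Omega$. It stores the forwarders of the initial handles in their references and runs $G_1$.

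The terms $G_l$ are defined by downward induction, starting from $G_{m+1}=\kw{throw}\ e\ \true$. For $y\in\Delta_l$, let $M_y$ be the term with argument $u$ that reads the value $l'$ of the counter and tests the following conditions:
\begin{itemize}
\item $l'\ge l$ and $y_{l'}=y$;
\item the public store is $s'_{l'}$;
\item $u$ has pattern $p'_{l'}$.
\end{itemize}
If a test fails, $M_y$ runs $\Omega$. Otherwise it stores forwarders for the components of $u$ in the references of the handles created by move $l'$, and runs $G_{l'+1}$. The term $G_l$ converts each $M_y$, for $y\in\Delta_l$, into a value $U_y$. It then sets the counter to $l$ and the public store to $s_l$, and applies the content of $r_{i_l}$ to $p_l[\vec U]$.

By induction on $l$, if the first $l-1$ responses are those of $t$, the next call is the $l$-th call of $t$. A response to a name $y$ then runs $M_y$, possibly after passing through the forwarding frame of the first conversion. The tests succeed exactly when this response is the $l$-th response of $t$. After $m$ correct responses the adversary accepts without further calls. Hence $K_t(t)=1$, and $K_t(t')=0$ for $t'\neq t$.
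\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:decomp} gives $2\Rightarrow1$. Together with Lemma~\ref{lem:define} it gives $\Pr[K_t,\vec V]=\wt_{\vec V}(t)$, and hence $1\Rightarrow2$. Condition 2 says that $(h_0,\vec V)-(h_0,\vec V')$ is null in $\mathcal A(\vec V,\vec V')$, so $2\Leftrightarrow3$ by Theorem~\ref{th:automata}. This automaton is computable by Lemma~\ref{lem:finite}. The algorithm of Theorem~\ref{th:automata} returns either $B$ or a trace $t$ with different weights, and in the second case we return $K_t$.
\end{proof}

\section{Proofs for Section~\ref{sec:ground}}

\begin{proof}[Proof of Theorem~\ref{th:first}]
A call to a function of order one has a pattern $(W,y)$, where $W$ is closed ground data and $y$ is a continuation name. Suppose that the label called is a closed function without frames. Since modules have no control operators, the continuation remains a stack of frames ending in $y$, and it never enters a term or a function value. So any response is addressed to $y$, and the labels it creates are again closed functions of order one without frames. By induction, every trace of nonzero weight consists of function calls, each answered by its own return.

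Suppose that $\vec V\not\approx_{\All}\vec V'$. By Theorem~\ref{th:main}, some trace $t$ has different weights, and it must have the form just described. Let $K\in\Reg$ be the straight-line program that does the following for each move of $t$. It sets the public store, makes the call, diverges unless the returned pattern and public store are those of $t$, and binds the returned functions to variables. At the end it returns $\true$. Then $K(t)=1$, and $K(t')=0$ for every other trace of this form. By Lemma~\ref{lem:decomp}, $K$ distinguishes the modules. The remaining inclusions follow from $\Reg\subseteq\Gr\subseteq\All$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:visible}]
The heap contains only Booleans, so internal steps never add free variables to the command. We show by induction on $l$ that the commands leading up to the $l$-th call have their free variables in $S_l$. This holds for $l=1$. If it holds up to $l$, then $i_l\in S_l$, and the values passed at each call $l'\le l$ have their free variables in $S_{l'}$. After the $l$-th response, the command consists of one such value, for the move $l'$ that introduced $y_l$, and of the new handles. Its free variables are therefore in $S_{l+1}$.
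\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}]
We use deterministic machines with counters $1$ and $2$, both initially zero. Each non-halting state either increments a counter $j$, or tests $j$ and decrements it if it is positive. We may assume that the initial state is not halting, and that the machine halts only with both counters zero. Halting is undecidable for such machines, and non-halting is not recursively enumerable~\cite{Minsky67}.

\medskip\noindent\textbf{The modules.}
The hidden store encodes a \emph{mode}, initially $\md{start}$, and bits $\md{first}$, $\md{parity}$ and $\md{spoiled}$. It also encodes the state of the machine and finite information on the current \emph{round}, which simulates one instruction.

A \emph{token} is a closure of type $F$ holding three pieces of data: a colour in $\{1,2,\md{idle}\}$, a flag saying whether it is \emph{initial}, and a Boolean \emph{mark}. Whenever a token is created, its mark is drawn by a fair coin and added modulo 2 to $\md{parity}$. A \emph{dummy} is the function $\lambda\_.\Omega$.

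For $b\in\{0,1\}$, the module $\vec V_b=(\kw{mint},\kw{open},\kw{close}_b)$ has the following entry points. Each diverges unless its stated requirement holds.
\begin{description}
\item[E1.] $\kw{mint}\,\star$ requires mode $\md{start}$ or $\md{opened}$. It sets the mode to $\md{minted}$ and returns a new initial idle token.
\item[E2.] $\kw{open}\,g$ requires mode $\md{minted}$. It sets the mode to $\md{opened}$ and calls $g\,\star$.
\item[E3.] When this call returns a function $\varphi$, the module requires either mode $\md{opened}$, or mode $\md{round}$ with a complete round leading to a non-halting state. It sets $\md{first}$ to true in the first case. In the second case it sets $\md{first}$ to false and advances the machine state. It then begins a new round in mode $\md{round}$ and returns an \emph{accessor} of type $\unit\to F$ that holds $\varphi$.
\item[E4.] A call to an accessor requires mode $\md{round}$. It sets the mode to $\md{fetch}$ and calls $\varphi\,\star$.
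\item[E5.] A call to a token requires mode $\md{fetch}$, and that the token be initial exactly when $\md{first}$ is true. It records the token's colour, sets $\md{spoiled}$ if the token is marked, sets the mode to $\md{fetched}$, and returns $\star$. We say that the token is \emph{fetched}.
\item[E6.] When the call $\varphi\,\star$ returns, the module requires mode $\md{fetched}$. It sets the mode to $\md{round}$ and returns a \emph{replacement} for the fetched token, as described below.
\item[E7.] $\kw{close}_b\,\star$ requires mode $\md{round}$ with a complete round leading to a halting state. It sets the mode to $\md{dead}$. It returns $\true$ if $\md{spoiled}$ is false and $\md{parity}=b$, and $\false$ otherwise.
\end{description}

The first token fetched in a round is replaced by a dummy. Each later one is replaced by a new non-initial token, of the same colour unless stated otherwise. The module diverges if one of the following rules is violated.
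\begin{itemize}
\item For an increment of $j$, the first two tokens must be idle, and the replacement of the second has colour $j$. The round is complete once at least two tokens have been fetched.
\item For a test of $j$, the first token must have colour $j$ or be idle. Colour $j$ selects the decrement branch. An idle token selects the zero branch, and then no later token of the round may have colour $j$. The round is complete once at least one token has been fetched.
\end{itemize}

\medskip\noindent\textbf{The weights.}
Marks affect only $\md{parity}$ and $\md{spoiled}$, and only E7 reads these bits. So a trace determines its entry points, modes and colours, independently of the marks and of $b$. A trace that never reaches E7 has the same weight for both modules. A trace that continues after E7 has weight zero for both.

Now let $t$ end with E7, and suppose that it meets all requirements and that its earlier responses are the prescribed ones. Otherwise both of its weights are zero. Let $T$ be the number of tokens created. If the final answer is $\true$, then
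\begin{equation}\label{eq:diff}
\wt_{\vec V_0}(t)-\wt_{\vec V_1}(t)
=2^{-T}\!\!\sum_{\substack{\mu\in\{0,1\}^T\\ \mu_z=0\text{ for all fetched }z}}\!\!(-1)^{\sum_z\mu_z}
=\begin{cases}2^{-T}&\text{if every token is fetched,}\\0&\text{otherwise.}\end{cases}
\end{equation}
If the final answer is $\false$, the difference is the opposite of this number.

\medskip\noindent\textbf{Proof of 1.}
Suppose that some $K\in\Gr$ distinguishes the modules. By Lemmas~\ref{lem:decomp} and~\ref{lem:visible}, some visible trace has different weights. By the above, it meets all requirements, ends with E7, and fetches every token it creates. We show that the machine halts.

The modes force the trace to begin with $n\geq1$ pairs of moves E1, E2. These create initial tokens $z_1,\dots,z_n$ and handles $\kappa_1,\dots,\kappa_n$ for the return point E3. Each of these moves responds to a name introduced by its own call, so it only enlarges the scope. Hence the scope at the $r$-th call to $\kw{open}$ consists of the three initial handles, $z_1,\dots,z_r$ and $\kappa_1,\dots,\kappa_{r-1}$. The trace continues with rounds $d=1,\dots,R$. Round $d$ begins with a jump to some $\kappa_{r_d}$ that passes a name $\varphi_d$, and it continues with blocks of moves E4, E5, E6.

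We claim that whenever the mode is $\md{round}$ during round $d$, the scope consists of:
\begin{itemize}
\item the scope at the $r_d$-th call to $\kw{open}$;
\item the accessor created at the start of round $d$;
\item the replacements returned so far in round $d$.
\end{itemize}
This holds at the start of the round, because E3 responds to the continuation of the $r_d$-th call to $\kw{open}$. Assume it for all earlier moments and consider a block. The only accessor in scope is that of round $d$, so E4 responds to $\varphi_d$. The scope becomes the one at the end of round $d-1$ (or at the end of the initial phase, if $d=1$), together with one new handle for E6. The move E5 calls a token in this scope and leaves the scope unchanged. The move E6 must use the new handle, since no other handle for E6 is in scope. It responds to the continuation of the accessor call, which restores the previous scope and adds the replacement. This proves the claim.

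The claim has two consequences. First, $r_1>r_2>\dots>r_R$, so $R\le n$. Second, let generation $0$ be the set of initial tokens, and let generation $d$ be the set of tokens created in round $d$. Then round $d$ fetches only tokens of generation $d-1$. For $d=1$ this is the requirement in E5. For $d>1$, E5 requires a non-initial token, and the only such tokens in scope at the end of round $d-1$ are those of generation $d-1$.

Let $n_d$ be the size of generation $d$, and let $u_d$ be the number of fetches in round $d$. The replacement rules give $n_d=u_d-1$. Every token is fetched, so $u_d\ge n_{d-1}$ and $n_R=0$. Therefore
\[
0=n_R=n-R+\sum_{d=1}^R(u_d-n_{d-1}).
\]
Since $n-R$ and all the summands are nonnegative, $u_d=n_{d-1}$ for every $d$. So round $d$ fetches each token of generation $d-1$ exactly once.

By induction on $d$, the number of tokens of colour $j$ in generation $d$ is the value of counter $j$ after $d$ steps, and the rounds follow the branches of the machine. In particular, a zero branch is taken only when no token of colour $j$ exists, because the round inspects all tokens. The last round leads to a halting state, so the machine halts.

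\medskip\noindent\textbf{Proof of 2.}
Suppose that the machine halts after $R\geq 1$ steps. Let $\kw{pick}(\vec z)$ be the function of type $F$ that, on each call, chooses one of the $\vec z$ uniformly at random and calls it. Define $K_{R+1}=\return\kw{pick}(z_1,\dots,z_R)$ and, for $r=R,\dots,1$,
\[
K_r=\letin{z_r=\kw{mint}\,\star}{\letin{a=\kw{open}\,(\lambda\_.K_{r+1})}{\letin{z'_1=a\,\star}{\cdots\ \letin{z'_r=a\,\star}{M_r}}}}.
\]
Here $M_r=\return\kw{pick}(z'_2,\dots,z'_r)$ for $r>1$, and $M_1=\kw{close}\,\star$. The adversary $K_1$ is in $\Reg$ and uses no location. It rejects when $\kw{close}$ answers $\false$. By~\eqref{eq:diff}, every term in
\[
\Pr[K_1,\vec V_0]-\Pr[K_1,\vec V_1]=\sum_tK_1(t)\big(\wt_{\vec V_0}(t)-\wt_{\vec V_1}(t)\big)
\]
is therefore nonnegative. It remains to find a positive term.

Round $d$ takes place in $K_{R-d+1}$. It makes $R-d+1$ fetches from a generation of the same size. With positive probability, $\kw{pick}$ enumerates this generation in any prescribed order. We check that some order satisfies the rules, assuming inductively that the colours represent the counters.

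After step $d$ the counters sum to at most $R-d$, since they must be emptied in the remaining steps. Hence at least two idle tokens are available before an increment, and at least one before a zero branch. Before a decrement of $j$, a token of colour $j$ is available. So with positive probability all $R$ rounds follow the machine and every token is fetched. The resulting trace, with final answer $\true$, contributes a positive term by~\eqref{eq:diff}.

Finally, if $\Reg\subseteq\mathcal K\subseteq\Gr$, then parts 1 and 2 show that $\vec V_0\approx_{\mathcal K}\vec V_1$ exactly when the machine does not halt.
\end{proof}

\end{document}
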